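\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\FF}{{\cal F}}
\newcommand{\CC}{{\cal C}}
\newcommand{\RR}{{\cal R}}
\newcommand{\UU}{{\cal U}}
\newcommand{\GG}{{\cal G}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Snell}{\mathrm{Snell}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Aggregation of systems indexed by stopping times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider compatible families of random variables indexed by the
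stopping times of a filtration on a separable probability space. We
give a necessary and sufficient condition for such a family to be
aggregated by an optional process: its expectation has to be a Borel
function of the stopping time and has to be invariant under
increasing rearrangement. We also show that the second condition is
automatic for functions of the first Baire class, but not for
functions of the second class.
\end{abstract}
{\em MSC 2020 subject classifications:} primary 60G07; secondary
60G40, 28A05, 46A55.
\medskip\\
{\em Keywords:} Aggregation, optional process, admissible family,
randomized stopping time, Snell envelope, barycentric formula.

\section{Introduction}

This paper is concerned with the aggregation problem of the general
theory of processes, that is, with the question of when a family of
random variables indexed by stopping times is generated by a single
process. The new feature is that we assume neither a supermartingale
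inequality nor any regularity in time, and obtain a condition which
is both necessary and sufficient. The question arises in optimal
stopping, in stochastic control and in the theory of reflected
backward equations, where values are first defined separately at each
stopping time (see \cite{BPT,EK,GIOQ,KQ}).

Let $(\FF_t)_{t\in[0,T]}$ be a filtration satisfying the usual
conditions on a separable probability space, and let $\Gamma$ be the
set of its stopping times with values in $[0,T]$. By a system we mean
a family $X=\{X(\tau),\tau\in\Gamma\}$ of real random variables such
that $X(\tau)$ is $\FF_\tau$-measurable and
\begin{equation}\label{eq1.1}
X(\sigma)=X(\tau)\quad\mbox{a.s. on }\{\sigma=\tau\},
\qquad\sigma,\tau\in\Gamma.
\end{equation}
An optional process $V$ aggregates $X$ if $V_\tau=X(\tau)$ a.s. for
every $\tau\in\Gamma$. By the section theorem there is at most one
such process, and the problem is its existence. Passing to $\arctan
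X$ we may assume that $X$ is bounded, and then we put
$J(\tau)=EX(\tau)$. From (\ref{eq1.1}) it follows that
\begin{equation}\label{eq1.2}
J(\sigma)+J(\tau)=J(\sigma\wedge\tau)+J(\sigma\vee\tau).
\end{equation}
Thus the sum does not change when two stopping times are sorted path
by path. We shall use the continuous version of this property. If
$\{\tau_u,u\in(0,1)\}$ is a jointly measurable family of stopping
times and $u\mapsto\tau^*_u(\omega)$ is the increasing rearrangement
of $u\mapsto\tau_u(\omega)$, then each $\tau^*_u$ is a stopping time,
and we require that
\begin{equation}\label{eq1.3}
\int_0^1J(\tau_u)\,du=\int_0^1J(\tau^*_u)\,du.
\end{equation}

The general aggregation problem was formulated by Dellacherie and
Lenglart \cite{DL1,DL2}. They solved it for supermartingale systems
in \cite{DL1}, and for systems which are upper semicontinuous from
the right in \cite{DL2}. Results for right-continuous systems are
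also found in \cite{KQR}. The aggregation theorems for nonlinear
supermartingale and submartingale systems in \cite{BPT,DESZ,GIOQ} are
based on semicontinuity from the right. A result of a different kind
is due to Mokobodzki (see \cite{Me1}): if a sequence of optional
processes converges weakly in $L^1$ at every stopping time, then the
limits can be aggregated. Another approach is to avoid the question
and to develop optimal stopping directly for systems, as is done in
\cite{KQ,KQR}.

All these results give sufficient conditions, and we know of no
earlier description of the systems that can be aggregated. Our main
result (Theorem \ref{th3.7}) says that a bounded system can be
aggregated if and only if $J$ is Borel measurable with respect to
convergence in probability and satisfies (\ref{eq1.3}). Equivalently,
a system with Borel $J$ can be aggregated as soon as this can be done
almost everywhere with respect to each probability measure on
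$\Gamma$. In fact we describe all functionals of the form
$\tau\mapsto EV_\tau$ with $V$ bounded and optional (Theorem
\ref{th3.6}). As an application we extend Mokobodzki's theorem to
double approximations whose inner limits need not exist. The
continuum hypothesis and medial limits are not used.

Condition (\ref{eq1.3}) is a form of the barycentric formula on the
compact convex set of randomized stopping times. Let us point out
that the theorem does not follow from general facts about this
formula. Talagrand \cite{Ta2} showed that a Borel function satisfying
it need not be obtainable from continuous affine functions by
iterated limits, and orthogonal measure-convex families of measures
need not be separated by a Borel set (see \cite{Ta1} and Example
\ref{ex4.5}). Our proof has two parts. We first approximate $J$ by
continuous functionals attached to the leaves of a well-founded tree.
We then choose optional majorants at all the nodes so as to minimize
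the values of countably many optimal stopping problems at once. With
the help of Snell envelopes we show that the majorant at the root
cannot exceed $J$ by much.

In Section \ref{sec4} we examine the two conditions. We prove that
(\ref{eq1.3}) holds automatically if $J$ is of the first Baire class,
and recall that it can fail in the second class. We also show that
the theorem becomes false if $\Gamma$ is replaced by a Borel
sublattice of $\Gamma$.

\section{Preliminaries}

Throughout, $(\Omega,\FF,P)$ is a complete probability space such
that $L^1(\FF)$ is separable, and $(\FF_t)_{t\in[0,T]}$ is a
filtration satisfying the usual conditions with $\FF_T=\FF$.
Relations between random variables are understood $P$-a.s. The set
$\Gamma$ is closed in $L^1$, so it is a Polish space with the metric
$E|\sigma-\tau|$. For $A\in\FF_\tau$ we write
$\tau_A=\tau\one_A+T\one_{A^c}$. By $\CC$ we denote the set of all
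measurable, not necessarily adapted, processes $H$ with continuous
trajectories and $|H|\le1$. The function $\tau\mapsto EH_\tau$ is
continuous on $\Gamma$ for $H\in\CC$. By the monotone class theorem,
$\tau\mapsto EV_\tau$ is Borel for every bounded measurable process
$V$.

$\RR$ is the set of randomized stopping times, i.e. of random
probability measures $\alpha$ on $[0,T]$ such that $\alpha([0,t])$ is
$\FF_t$-measurable for every $t$. A Borel probability measure on
$\Gamma$ will be called a mixture. Choose countably valued Borel maps
$p_n:\Gamma\to\Gamma$ with $E|p_n(\tau)-\tau|\le2^{-n}$. Then
$e(\tau,\omega)=\limsup_np_n(\tau)(\omega)$ is jointly measurable and
$e(\tau,\cdot)=\tau$ a.s. for every $\tau$. For a finite Borel
measure $\mu$ on $\Gamma$ let $\alpha^\mu(\omega,\cdot)$ be the image
of $\mu$ under $e(\cdot,\omega)$. By Fubini's theorem,
\begin{equation}\label{eq2.1}
\int_\Gamma EV_\tau\,\mu(d\tau)=E\int_{[0,T]}V_t\,\alpha^\mu(dt)
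\end{equation}
for every bounded measurable $V$. If $\mu$ is a mixture, then
$\alpha^\mu\in\RR$. Conversely, for $\alpha\in\RR$ the quantiles
\begin{equation}\label{eq2.2}
\rho_u=\inf\{t:\alpha([0,t])\ge u\},\quad u\in(0,1),
\end{equation}
are stopping times. We denote by $\mu_\alpha$ the image of the
Lebesgue measure under $u\mapsto\rho_u\in\Gamma$. Then
$\alpha^{\mu_\alpha}=\alpha$.

For a bounded function $J:\Gamma\to\R$ we consider the following
hypotheses.
\begin{enumerate}
\item[(H1)] $J$ is Borel measurable.
\item[(H2)] $\int J\,d\mu=\int J\,d\nu$ for all mixtures $\mu,\nu$
such that $\alpha^\mu=\alpha^\nu$.
\item[(H3)] For every nonempty $\Theta\subset\Gamma$ and every
$\eta>0$ there is $\sigma\in\Theta$ such that
$\limsup_n|J(\sigma_n)-J(\sigma)|\le\eta$ whenever
$\sigma_n\in\Theta$ and $\sigma_n\downarrow\sigma$.
\end{enumerate}
Every mixture $\mu$ is the law of some family $\{\tau_u\}$, and the
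increasing rearrangement of this family is given by (\ref{eq2.2})
with $\alpha=\alpha^\mu$. Hence (H2) is the same as (\ref{eq1.3}).

\begin{definition}
A system $X$ is bounded if $|X(\tau)|\le C$ for some constant $C$ and
all $\tau\in\Gamma$. A bounded system is a supermartingale system if
$E(X(\tau)|\FF_\sigma)\le X(\sigma)$ for $\sigma\le\tau$. A system is
aggregable if some optional process aggregates it.
\end{definition}

We recall two known results. For part (i) of the first one see
\cite{EK}, and for part (ii) see \cite{DL1}. The second one is the
compactness theorem of Baxter and Chacon \cite{BC} (see also
\cite{Me2}), in the sequential form valid on a separable space.

\begin{theorem}\label{th2.2}
\begin{enumerate}[{\rm(i)}]
\item For every bounded optional process $R$ there is an optional
process $S=\Snell(R)$ with $|S|\le\sup|R|$ such that
$\{S_\tau,\tau\in\Gamma\}$ is a supermartingale system, $S_\tau\ge
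R_\tau$ for $\tau\in\Gamma$, and $ES_0=\sup_{\tau\in\Gamma}ER_\tau$.
\item Every bounded supermartingale system is aggregable.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th2.3}
Every sequence in $\RR$ has a subsequence $\{\alpha_k\}$ such that
for some $\alpha\in\RR$ we have $E\int H\,d\alpha_k\to E\int
H\,d\alpha$ for all $H\in\CC$.
\end{theorem}

We also use the optional section and projection theorems \cite{DM}
and the following facts from \cite{Ke}. Every nonempty Borel subset
of a Polish space is a continuous image of $\N^\N$. Analytic sets are
universally measurable. A function of the first Baire class on a
complete metric space has a point of continuity.

Finally, for a finite sequence $s$ of integers and $n\in\N$ we denote
by $sn$ the sequence $s$ followed by $n$. By a tree we mean a
nonempty set $\TT$ of finite sequences which is closed under taking
initial segments, has no infinite branch, and in which each $s$ is
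either a leaf (no $sn$ belongs to $\TT$) or an inner node (every $sn$
belongs to $\TT$). On a tree one can define objects and prove
statements by recursion from the leaves to the root $\emptyset$.

\section{The aggregation theorem}\label{sec3}

Up to and including Proposition \ref{prop3.5} we assume that $J$
satisfies (H1), (H2) and
\begin{equation}\label{eq3.1}
|J(\tau)|\le P(\tau<T),\quad\tau\in\Gamma.
\end{equation}
In particular $J(T)=0$ and $|J|\le1$.

\begin{lemma}\label{lem3.1}
For all finite Borel measures $m,m'$ on $\Gamma$,
\begin{equation}\label{eq3.2}
\int J\,d(m-m')\le\sup_{H\in\CC}\int EH_\tau\,(m-m')(d\tau).
\end{equation}
\end{lemma}
\begin{proof}
Put $\alpha=\alpha^m$, $\alpha'=\alpha^{m'}$. The right-hand side of
(\ref{eq3.2}) equals $E|\alpha-\alpha'|([0,T])$. This follows from
(\ref{eq2.1}) by taking $H=h_{k(\omega)}$, where $\{h_k\}$ is dense
in the unit ball of $C([0,T])$ and $k(\omega)$ is the first index for
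which $\int h_k\,d(\alpha-\alpha')$ is within a given distance of the
total variation. So it is enough to show that
\begin{equation}\label{eq3.3}
\int J\,d(m-m')\le E|\alpha-\alpha'|([0,T)).
\end{equation}
Neither side of (\ref{eq3.3}) changes if we add to $m$ or $m'$ a mass
at the stopping time $T$. By homogeneity we may therefore assume that
$m,m'$ are mixtures.

For $\beta\in\RR$ set $\hat J(\beta)=\int J\,d\mu_\beta$. By (H2),
$\hat J(\alpha^\mu)=\int J\,d\mu$ for every mixture $\mu$. Hence
$\hat J$ is affine on $\RR$. Let $\beta,\gamma,\gamma'$ be the random
probability measures which on $[0,T)$ are equal to
$\alpha\wedge\alpha'$, $(\alpha-\alpha')^+$, $(\alpha'-\alpha)^+$,
respectively, and put the remaining mass at $T$. They belong to $\RR$
because the variation of an adapted c\`adl\`ag process is adapted.
Moreover,
\[
\alpha+\delta_T=\beta+\gamma,\qquad\alpha'+\delta_T=\beta+\gamma'.
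\]
Consequently $\hat J(\alpha)-\hat J(\alpha')=\hat J(\gamma)-\hat
J(\gamma')$. If $\rho_u$ are the quantiles of $\gamma$, then by
(\ref{eq3.1}),
\[
|\hat J(\gamma)|\le\int_0^1P(\rho_u<T)\,du=E\gamma([0,T)).
\]
The same holds for $\gamma'$, and (\ref{eq3.3}) follows.
\end{proof}

\begin{lemma}\label{lem3.2}
For every $\varepsilon>0$ there are a tree $\TT$, analytic sets
$\Gamma_s\subset\Gamma$, $s\in\TT$, and processes $H^s\in\CC$ indexed
by the leaves of $\TT$, such that
\begin{enumerate}[{\rm(a)}]
\item $\Gamma_\emptyset=\Gamma$, and $\Gamma_{sn}\uparrow\Gamma_s$ as
$n\to\infty$ for every inner node $s$,
\item $|J(\tau)-EH^s_\tau|\le\varepsilon$ for every leaf $s$ and
every $\tau\in\Gamma_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (H1) the graph of $J$ is a Borel subset of $\Gamma\times\R$. Hence
there is a continuous surjection $\pi:\N^\N\to\Gamma$ such that
$J\circ\pi$ is continuous. For $s=(s_1,\dots,s_l)$ put
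\[
N_s=\{x\in\N^\N:x_k\le s_k,\ k=1,\dots,l\},\qquad\Gamma_s=\pi(N_s).
\]
These sets are analytic and satisfy (a). Call $s$ terminal if there
is $H^s\in\CC$ such that $|J(\tau)-EH^s_\tau|\le\varepsilon$ on
$\Gamma_s$. We claim that every $y\in\N^\N$ has a terminal initial
segment.

The set $K=\{x:x_k\le y_k\mbox{ for all }k\}$ is compact. The
restriction of $J$ to the compact set $\pi(K)$ has a compact graph,
so it is continuous. By Lemma \ref{lem3.1} and the Hahn--Banach
theorem, this restriction lies in the closure in $C(\pi(K))$ of the
convex set of functions $\tau\mapsto EH_\tau$, $H\in\CC$. Thus for
some $H\in\CC$ the open set
\[
O=\{x\in\N^\N:|J(\pi(x))-EH_{\pi(x)}|<\varepsilon\}
\]
contains $K$. Suppose that for every $l$ there is $x^l\in
N_{(y_1,\dots,y_l)}\setminus O$. By the diagonal argument, a
subsequence of $\{x^l\}$ converges to a point of $K\setminus O$,
which is impossible. This proves the claim. It remains to take for
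$\TT$ the set of all sequences with no terminal proper initial
segment.
\end{proof}

We now fix $\varepsilon>0$, the objects from Lemma \ref{lem3.2}, and
a free ultrafilter $\UU$ on $\N$. Let $I=\{1,-1\}\times\TT$. For
$i=(\kappa,s)\in I$ we write $in=(\kappa,sn)$, and we call $i$ a leaf
or an inner node if $s$ is one. For $\tau\in\Gamma$ we define by
recursion
\[
Y^i(\tau)=
\begin{cases}
\kappa E(H^s_\tau|\FF_\tau),&\mbox{if }i=(\kappa,s)\mbox{ is a leaf},\\
\lim_{n\to\UU}Y^{in}(\tau),&\mbox{if $i$ is an inner node},
\end{cases}
\]
where the limit is taken in the weak topology of $L^2(\FF_\tau)$.
Clearly $|Y^i(\tau)|\le1$ and $Y^{(-1,s)}=-Y^{(1,s)}$. From Lemma
\ref{lem3.2} we get by recursion that
$|J(\tau)-EY^{(1,s)}(\tau)|\le\varepsilon$ for $\tau\in\Gamma_s$. In
particular,
\begin{equation}\label{eq3.4}
|J(\tau)-EY^{(1,\emptyset)}(\tau)|\le\varepsilon,\quad\tau\in\Gamma.
\end{equation}
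No measurability of $Y^i(\tau)$ with respect to $\tau$ is claimed or
needed.

By a majorant we mean a family $U=\{U^i,i\in I\}$ of optional
processes with values in $[-1,1]$ such that $U^i_\tau\ge Y^i(\tau)$
for all $i\in I$, $\tau\in\Gamma$, with equality if $i$ is a leaf.
Majorants exist: take the optional projection of $\kappa H^s$ at the
leaves and the constant $1$ at the inner nodes. The infimum of
countably many majorants is a majorant. Let $\Lambda$ be the set of
finitely supported functions $\lambda:I\to[0,\infty)$, and let
$e_i\in\Lambda$ be the indicator of $\{i\}$. For a majorant $U$ we
put
\[
v_U(\lambda)=\sup_{\tau\in\Gamma}\sum_{j\in I}\lambda_jEU^j_\tau,
\quad\lambda\in\Lambda.
\]
Note that
\begin{equation}\label{eq3.5}
|v_U(\lambda)-v_U(\lambda')|\le\sum_{j\in I}|\lambda_j-\lambda'_j|.
\end{equation}
In the next proof an irregular process $L$ is replaced by
$\Snell(L+\theta)-\theta$. The same replacement is used in \cite{KRS}
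to regularize the barrier of a reflected backward equation.

\begin{lemma}\label{lem3.3}
There is a majorant $U$ such that
\begin{equation}\label{eq3.6}
v_U(\lambda+ce_i)\le\lim_{n\to\UU}v_U(\lambda+ce_{in})
\end{equation}
for all $\lambda\in\Lambda$, $c\ge0$ and all inner nodes $i$.
\end{lemma}
\begin{proof}
For each rational valued $\lambda\in\Lambda$ and each $k\ge1$ choose
a majorant whose value at $\lambda$ is within $1/k$ of the infimum
over all majorants. Let $U$ be the infimum of these countably many
majorants. By (\ref{eq3.5}),
\begin{equation}\label{eq3.7}
v_U(\lambda)\le v_{U'}(\lambda)\quad\mbox{for all }\lambda\in\Lambda
\mbox{ and all majorants }U'.
\end{equation}
Fix $\lambda\in\Lambda$, an inner node $i$ and $c>0$ (the case $c=0$
is trivial). Put
\[
\theta=\sum_{j\in I}\lambda_jU^j,\qquad S^n=\Snell(\theta+cU^{in}).
\]
The processes $S^n$ are bounded by a common constant,
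$ES^n_0=v_U(\lambda+ce_{in})$, and
\[
\theta_\tau+cY^{in}(\tau)\le S^n_\tau,\quad\tau\in\Gamma.
\]
The weak limits $\lim_{n\to\UU}S^n_\tau$, $\tau\in\Gamma$, form a
bounded supermartingale system, because (\ref{eq1.1}) and the
supermartingale inequality are preserved by weak limits. By Theorem
\ref{th2.2}(ii) this system is aggregated by an optional process $S$.
Passing to the limit we obtain
\begin{equation}\label{eq3.8}
\theta_\tau+cY^i(\tau)\le S_\tau,\quad\tau\in\Gamma,\qquad
ES_0=\lim_{n\to\UU}v_U(\lambda+ce_{in}).
\end{equation}
Define $U'^j=U^j$ for $j\ne i$ and
\[
U'^i=\big(U^i\wedge c^{-1}(S-\theta)\big)\vee(-1).
\]
By (\ref{eq3.8}), $c^{-1}(S_\tau-\theta_\tau)\ge Y^i(\tau)\ge-1$.
Hence $U'$ is a majorant and $\theta_\tau+cU'^i_\tau\le S_\tau$ for
$\tau\in\Gamma$. Since also $U'\le U$, it follows from (\ref{eq3.7})
that
\[
v_U(\lambda+ce_i)\le v_{U'}(\lambda+ce_i)
\le\sup_{\tau\in\Gamma}E(\theta_\tau+cU'^i_\tau)
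\le\sup_{\tau\in\Gamma}ES_\tau=ES_0.
\]
Together with (\ref{eq3.8}) this gives (\ref{eq3.6}).
\end{proof}

From now on $U$ is the majorant from Lemma \ref{lem3.3} and $v=v_U$.
For a mixture $\mu$ we write
\[
u_j(\mu)=\int_\Gamma EU^j_\tau\,\mu(d\tau),\quad j\in I.
\]
Then $v(\lambda)=\sup_\mu\sum_j\lambda_ju_j(\mu)$, where the supremum
is over all mixtures.

\begin{lemma}\label{lem3.4}
Let $F\subset I$ be finite, let $i\in F$ be an inner node, let $\mu$
be a mixture and $\delta>0$. Then for infinitely many $n$ there is a
mixture $\mu'$ such that
\[
u_j(\mu')>u_j(\mu)-\delta,\quad j\in F,\qquad
u_{in}(\mu')>u_i(\mu)-\delta.
\]
\end{lemma}
\begin{proof}
Suppose that for all large $n$ there is no such $\mu'$. The vectors
$((u_j(\mu'))_{j\in F},u_{in}(\mu'))$, where $\mu'$ runs over all
mixtures, form a convex subset of $\R^F\times\R$. This set does not
meet the open orthant with vertex $((u_j(\mu)-\delta)_{j\in
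F},u_i(\mu)-\delta)$. By the separation theorem there are
$\lambda^n\in\Lambda$ supported in $F$ and $c_n\ge0$ such that
$\sum_j\lambda^n_j+c_n=1$ and
\[
v(\lambda^n+c_ne_{in})\le\sum_{j\in F}\lambda^n_ju_j(\mu)
+c_nu_i(\mu)-\delta.
\]
Let $(\lambda,c)=\lim_{n\to\UU}(\lambda^n,c_n)$. By (\ref{eq3.5}),
\[
\lim_{n\to\UU}v(\lambda+ce_{in})
\le\sum_{j\in F}\lambda_ju_j(\mu)+cu_i(\mu)-\delta
\le v(\lambda+ce_i)-\delta,
\]
contrary to (\ref{eq3.6}).
\end{proof}

\begin{proposition}\label{prop3.5}
For every $\sigma\in\Gamma$ we have
$|J(\sigma)-EU^{(1,\emptyset)}_\sigma|\le3\varepsilon$.
\end{proposition}
\begin{proof}
Fix $\sigma\in\Gamma$ and $\eta\in(0,1)$, and put
$a_\kappa=EU^{(\kappa,\emptyset)}_\sigma$ for $\kappa=\pm1$.

{\em Step 1.} We construct finite sets $F_0\subset
F_1\subset\dots\subset I$ and mixtures $\mu_0,\mu_1,\dots$ such that
\begin{equation}\label{eq3.9}
u_{(\kappa,s)}(\mu_k)>a_\kappa-\eta\quad\mbox{for all }
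(\kappa,s)\in F_k.
\end{equation}
Let $F_0=\{(1,\emptyset),(-1,\emptyset)\}$ and let $\mu_0$ be the
Dirac measure at $\sigma$. Fix a sequence $\{i_k\}$ in which every
element of $I$ occurs infinitely often. If $i_k$ is a leaf or
$i_k\notin F_k$, we put $F_{k+1}=F_k$ and $\mu_{k+1}=\mu_k$.
Otherwise we apply Lemma \ref{lem3.4} to $F_k$, $i_k$, $\mu_k$, with
$\delta$ smaller than each of the finitely many differences between
the two sides of (\ref{eq3.9}). This gives $n$ such that $i_kn\notin
F_k$, and a mixture $\mu_{k+1}$ for which (\ref{eq3.9}) holds with
$F_{k+1}=F_k\cup\{i_kn\}$. Let $F=\bigcup_kF_k$. By construction, if
$i\in F$ is an inner node, then $in\in F$ for infinitely many $n$.

{\em Step 2.} By Theorem \ref{th2.3}, a subsequence of
$\{\alpha^{\mu_k}\}$ converges to some $\alpha\in\RR$. Put
$\mu=\mu_\alpha$. If $(\kappa,s)$ is a leaf, then by (\ref{eq2.1}),
$u_{(\kappa,s)}(\mu_k)=\kappa E\int H^s\,d\alpha^{\mu_k}$. Hence
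(\ref{eq3.9}) yields
\begin{equation}\label{eq3.10}
\kappa\int_\Gamma EH^s_\tau\,\mu(d\tau)\ge a_\kappa-\eta
\quad\mbox{for every leaf }(\kappa,s)\in F.
\end{equation}

{\em Step 3.} Fix $\kappa$. We have $(\kappa,\emptyset)\in F$ and
$\mu(\Gamma_\emptyset)=1$. If $(\kappa,s)\in F$ is an inner node and
$\mu(\Gamma_s)>1-\eta$, then by Step 1 and Lemma \ref{lem3.2}(a)
there is $n$ such that $(\kappa,sn)\in F$ and
$\mu(\Gamma_{sn})>1-\eta$. As $\TT$ has no infinite branch, after
finitely many such moves we arrive at a leaf $(\kappa,s)\in F$ with
$\mu(\Gamma_s)>1-\eta$. By Lemma \ref{lem3.2}(b),
\[
\int_\Gamma|J(\tau)-EH^s_\tau|\,\mu(d\tau)\le\varepsilon+2\eta,
\]
so by (\ref{eq3.10}),
\[
\kappa\int J\,d\mu\ge a_\kappa-\varepsilon-3\eta.
\]
We add these inequalities for $\kappa=1$ and $\kappa=-1$ and then let
$\eta\downarrow0$. This gives $a_1+a_{-1}\le2\varepsilon$. On the
other hand, since $U$ is a majorant,
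\[
-a_{-1}\le EY^{(1,\emptyset)}(\sigma)\le a_1.
\]
Therefore $|a_1-EY^{(1,\emptyset)}(\sigma)|\le2\varepsilon$, and the
assertion follows from (\ref{eq3.4}).
\end{proof}

\begin{theorem}\label{th3.6}
Let $J:\Gamma\to\R$. There is a bounded optional process $V$ such
that $J(\tau)=EV_\tau$ for all $\tau\in\Gamma$ if and only if $J$
satisfies {\rm(H1)}, {\rm(H2)} and, for some $C>0$,
\begin{equation}\label{eq3.11}
|J(\tau)-J(T)|\le CP(\tau<T),\quad\tau\in\Gamma.
\end{equation}
\end{theorem}
\begin{proof}
If $J(\tau)=EV_\tau$, then (H1) and (\ref{eq3.11}) are clear, and
(H2) follows from (\ref{eq2.1}). To prove the converse we replace $J$
by $(J-J(T))/C$, so that (\ref{eq3.1}) holds. By Proposition
\ref{prop3.5}, for every $k$ there is an optional process $V^k$ such
that $|V^k|\le1$ and $|J(\tau)-EV^k_\tau|\le2^{-k}$ for
$\tau\in\Gamma$. Let $W^k_t=V^k_t-E(V^k_T|\FF_t)$, where we take a
c\`adl\`ag version of the martingale bounded by $1$. Then
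$|W^k|\le2$, $W^k_T=0$ and, since $J(T)=0$,
\[
|J(\tau)-EW^k_\tau|\le2^{1-k},\quad\tau\in\Gamma.
\]
Put $D=W^{k+1}-W^k$ and $A=\{D_\tau>0\}$. As $D_T=0$, we have
\[
E|D_\tau|=ED_{\tau_A}-ED_{\tau_{A^c}}\le6\cdot2^{-k}.
\]
Thus $\{W^k_\tau\}$ converges a.s. for every $\tau\in\Gamma$, and
$V=\limsup_kW^k$ is the required process.
\end{proof}

\begin{theorem}\label{th3.7}
Let $X$ be a bounded system and $J(\tau)=EX(\tau)$. The following
conditions are equivalent.
\begin{enumerate}[{\rm(a)}]
\item $X$ is aggregable.
\item $J$ satisfies {\rm(H1)}, and for every mixture $\mu$ there is a
measurable process $V^\mu$ such that $V^\mu_\tau=X(\tau)$ a.s. for
$\mu$-almost every $\tau\in\Gamma$.
\item $J$ satisfies {\rm(H1)} and {\rm(H2)}.
\end{enumerate}
An arbitrary system $X$ is aggregable if and only if $\arctan X$
satisfies these conditions.
\end{theorem}
\begin{proof}
By truncation we may assume that the processes in (a) and (b) are
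bounded. Then (a) clearly implies (b). Assume (b), and let
$\alpha^\mu=\alpha^\nu$. With $V=V^{(\mu+\nu)/2}$ we get from
(\ref{eq2.1}) that
\[
\int J\,d\mu=E\int V\,d\alpha^\mu=E\int V\,d\alpha^\nu=\int J\,d\nu,
\]
which proves (c).

Assume (c). By (\ref{eq1.1}), $X(\tau)=X(T)$ on $\{\tau=T\}$, so
(\ref{eq3.11}) holds. By Theorem \ref{th3.6} there is a bounded
optional $V$ with $EX(\tau)=EV_\tau$ for all $\tau$. For
$A\in\FF_\tau$ we have $X(\tau_A)=X(\tau)\one_A+X(T)\one_{A^c}$.
Subtracting the equalities for $\tau_A$ and for $T$ we obtain
\[
E\one_A(X(\tau)-V_\tau)=E\one_A(X(T)-V_T).
\]
Hence $X(\tau)=V_\tau+E(X(T)-V_T|\FF_\tau)$, i.e. $X$ is aggregated
by the sum of $V$ and a c\`adl\`ag martingale.

Finally, if $V$ aggregates $X$, then $\arctan V$ aggregates $\arctan
X$. If $V$ aggregates $\arctan X$, then
$\tan(V\one_{\{|V|<\pi/2\}})$ aggregates $X$.
\end{proof}

When the processes in the next corollary do not depend on $k$, the
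result is due to Mokobodzki \cite{Me1}. In general the limits in $n$
need not exist, so that the corollary cannot be obtained by applying
his theorem twice.

\begin{corollary}\label{cor3.8}
Let $X$ be a system and let $V^{k,n}$, $k,n\in\N$, be optional
processes. Then $X$ is aggregable in each of the following cases.
\begin{enumerate}[{\rm(i)}]
\item $X$ and all $V^{k,n}$ are bounded by a common constant, and
\[
\lim_{k\to\infty}\limsup_{n\to\infty}|EV^{k,n}_\tau-EX(\tau)|=0,
\quad\tau\in\Gamma.
\]
\item For all $\delta>0$ and $\tau\in\Gamma$,
\[
\lim_{k\to\infty}\limsup_{n\to\infty}
P(|V^{k,n}_\tau-X(\tau)|>\delta)=0.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Put $J(\tau)=EX(\tau)$ and $J_{k,n}(\tau)=EV^{k,n}_\tau$. The
function $J=\lim_k\limsup_nJ_{k,n}$ is Borel. For every mixture
$\mu$, by Fatou's lemma and dominated convergence,
\[
\limsup_{n\to\infty}\Big|\int(J_{k,n}-J)\,d\mu\Big|
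\le\int\limsup_{n\to\infty}|J_{k,n}-J|\,d\mu\to0
\quad\mbox{as }k\to\infty.
\]
By (\ref{eq2.1}) it follows that $\int
J\,d\mu=\lim_k\limsup_nE\int V^{k,n}\,d\alpha^\mu$ depends only on
$\alpha^\mu$. Hence Theorem \ref{th3.7} applies. To get (ii) we apply
(i) to $\arctan X$ and $\arctan V^{k,n}$.
\end{proof}

\begin{remark}
If $\FF_t=\FF$ for all $t$, then $\Gamma$ consists of all random
variables with values in $[0,T]$, and a system is a local operator on
this set. In this case Theorem \ref{th3.7} describes the local
operators which are superposition operators $\tau\mapsto
f(\cdot,\tau(\cdot))$ generated by a jointly measurable function $f$.
\end{remark}

\section{Systems of the first class and examples}\label{sec4}

We first show that (H2) need not be checked if $J$ is regular enough.
Hypothesis (H3) holds if $J$ is of the first Baire class. Indeed, the
restriction of $J$ to the closure of $\Theta$ then has a point of
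continuity, and any $\sigma\in\Theta$ close enough to this point will
do. It also holds if $J$ is upper (resp. lower) semicontinuous along
decreasing sequences: take $\sigma\in\Theta$ with $J(\sigma)$ within
$\eta$ of $\inf_\Theta J$ (resp. $\sup_\Theta J$). The semicontinuous
case of Theorem \ref{th4.2} below goes back to \cite{DL2}.
Separability is not used in the proof.

\begin{lemma}\label{lem4.1}
Let $\GG$ be a family of stochastic intervals $[[\sigma,\rho[[$ with
$\sigma,\rho\in\Gamma$. There is a countable subfamily whose union
contains each member of $\GG$ up to an evanescent set.
\end{lemma}
\begin{proof}
For $G=[[\sigma,\rho[[\,\in\GG$ and a rational $q$ put
$\sigma^{G,q}=\sigma$ on $\{\sigma<q<\rho\}$ and
$\sigma^{G,q}=\infty$ elsewhere. Let $g_q$ be the essential infimum
of $\{\sigma^{G,q},G\in\GG\}$. Choose a countable $\GG_q\subset\GG$
which realizes both this essential infimum and the essential union of
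the events $\{\sigma^{G,q}=g_q\}$, $G\in\GG$. Fix
$G=[[\sigma,\rho[[\,\in\GG$. Almost surely, for every $q$ there is
$G'\in\GG_q$ with $\sigma^{G',q}\le\sigma^{G,q}$. If $\sigma\le
t<\rho$, we apply this with $q\in(t,\rho)$ and see that $t$ belongs
to the section of $G'$. Hence $\bigcup_q\GG_q$ is the required
subfamily.
\end{proof}

\begin{theorem}\label{th4.2}
Let $X$ be a bounded system. If $J(\tau)=EX(\tau)$ satisfies
{\rm(H3)}, in particular if $J$ is of the first Baire class, then $X$
is aggregable.
\end{theorem}
\begin{proof}
Fix $\varepsilon>0$. For an optional set $G$ we write $\{\tau\in G\}$
for the event that the graph of $\tau$ is in $G$. Call an optional
set $G\subset[[0,T[[$ good if there is an optional process $V$ such
that $|X(\tau)-V_\tau|\le\varepsilon$ a.s. on $\{\tau\in G\}$ for all
$\tau\in\Gamma$. Optional subsets and countable unions of good sets
are good. By Lemma \ref{lem4.1} there is a good set $O$ which
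contains every good interval $[[\sigma,\rho[[$ up to an evanescent
set. We shall prove that $D=[[0,T[[\,\setminus O$ is evanescent.

Suppose that it is not. By the section theorem there is $p>0$ such
that the set
\[
\Theta=\{\tau\in\Gamma:\tau\in D\mbox{ a.s. on }\{\tau<T\},\
P(\tau<T)>2p\}
\]
is nonempty. Take $\sigma\in\Theta$ given by (H3) with
$\eta=\varepsilon p$. Let $\Delta^\pm$ be the set of all
$\tau\in\Gamma$ such that $\tau\ge\sigma$ and
\[
\tau\in D,\quad\pm(X(\tau)-X(\sigma))>\varepsilon\qquad
\mbox{a.s. on }\{\tau<T\}.
\]
The set $\Delta^\pm$ contains $T$, and by (\ref{eq1.1}) it is stable
under minima. So its essential infimum $\rho^\pm$ is the limit of a
decreasing sequence $\{\tau^\pm_n\}\subset\Delta^\pm$. Put
$\rho=\rho^+\wedge\rho^-$.

For any $\tau\in\Gamma$ the event $A=\{\tau\in D,\ \tau\ge\sigma,\
\pm(X(\tau)-X(\sigma))>\varepsilon\}$ belongs to $\FF_\tau$, and
$\tau_A\in\Delta^\pm$. Hence $\tau\ge\rho$ on $A$. This shows that
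$D\cap[[\sigma,\rho[[$ is good, with
$V=X(\sigma)\one_{[[\sigma,T]]}$. As $O$ is good, the interval
$[[\sigma,\rho[[$ is good, and so it is contained in $O$. But
$\sigma\in D$ on $\{\sigma<T\}$. Therefore $\rho=\sigma$.

It follows that for one of the two signs the event
$B=\{\rho^\pm=\sigma<T\}\in\FF_\sigma$ has probability greater than
$p$. Put $\sigma_n=\tau^\pm_n\one_B+\sigma\one_{B^c}$. Then
$\sigma_n\downarrow\sigma$ and $P(B\cap\{\sigma_n=T\})\to0$. Hence
$\sigma_n\in\Theta$ for large $n$, and
\[
\liminf_{n\to\infty}\pm(J(\sigma_n)-J(\sigma))\ge\varepsilon P(B)
>\eta.
\]
This contradicts the choice of $\sigma$.

Thus $[[0,T[[$ is good. Setting $V_T=X(T)$ we obtain an optional
process $V^\varepsilon$ such that
$|X(\tau)-V^\varepsilon_\tau|\le\varepsilon$ for all $\tau\in\Gamma$.
The process $\limsup_nV^{1/n}$, suitably truncated, aggregates $X$.
\end{proof}

\begin{example}
Hypothesis (H1) cannot be omitted. Let $g$ be the indicator of an
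analytic subset of $[0,T]$ which is not Borel, and let
$X(\tau)=g(\tau)$. For every mixture $\mu$ the function $g$ is equal
to a Borel function outside a null set of the measure $E\alpha^\mu$.
Hence the second part of condition (b) of Theorem \ref{th3.7} is
satisfied, and so is (H2). But $J(t)=g(t)$ for constant $t$, so $J$
is not Borel and $X$ is not aggregable.
\end{example}

In the remaining examples we assume that for some $t_0<T$ there is an
$\FF_{t_0}$-measurable random variable $\xi$ uniformly distributed on
$[0,1)$. This is the case for the Brownian filtration. We denote by
$\xi_u$ the fractional part of $\xi+u$.

\begin{example}
Hypothesis (H2) cannot be omitted, and Theorem \ref{th4.2} does not
extend to the second Baire class. This is seen from the well-known
system which corresponds to Choquet's example \cite{Ch} of an affine
function without the barycentric property. Let $A(\tau)$ be the set
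of atoms of the law of $\tau$, and let $X(\tau)=\one_{\{\tau\in
A(\tau)\}}$. Condition (\ref{eq1.1}) holds because $P(\tau\in
A(\sigma)\setminus A(\tau))=0$. We have $J=\lim_nJ_n$, where
$J_n(\tau)$ is the supremum of $P(\tau\in A)$ over all sets $A$ with
at most $n$ points. Each $J_n$ is upper semicontinuous, so $J$ is of
the second class. For $\tau_u=t_0+(T-t_0)\xi_u$ we have
$\tau^*_u=t_0+(T-t_0)u$. Thus $J(\tau_u)=0$ and $J(\tau^*_u)=1$, and
(\ref{eq1.3}) fails.
\end{example}

\begin{example}\label{ex4.5}
In \cite{DL1,DL2} systems are also indexed by sublattices of the set
of stopping times. We show that the implication
(b)$\,\Rightarrow\,$(a) of Theorem \ref{th3.7} fails for some Borel
sublattices. The argument is the familiar one showing that medial
limits do not have the Baire property.

Let $\varphi:\{0,1\}^\N\to(t_0,T)$ be a continuous injection. Define
Borel functions $h_n$ on $[0,T]$ by $h_n(\varphi(x))=x_n$, and
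$h_n=0$ outside the range of $\varphi$. Let $\Theta$ be the set of
$\tau\in\Gamma$ for which $h_n(\tau)$ converges in $L^1$, and let
$X(\tau)$ be the limit. The set $\Theta$ is Borel, contains $0$ and
$T$, and is stable under $\wedge$ and $\vee$. The map $X:\Theta\to
L^1$ is Borel and satisfies (\ref{eq1.1}). If $\mu$ is a mixture
carried by $\Theta$, then $\sum_k\int
E|h_{n_k}(\tau)-X(\tau)|\,\mu(d\tau)<\infty$ for some subsequence.
Hence $\limsup_kh_{n_k}$ agrees with $X$ at $\mu$-almost every
$\tau$.

Suppose that a measurable process $V$ with values in $[0,1]$ agrees
with $X$ at every $\tau\in\Theta$, and put $g(x)=EV_{\varphi(x)}$.
Let $m$ be a probability measure on $\{0,1\}^\N$ under which $x_n$
converges in probability to a constant $b\in\{0,1\}$. Choose a Borel
map $\psi:[0,1)\to\{0,1\}^\N$ with law $m$. Then
$\tau_u=\varphi(\psi(\xi_u))\in\Theta$ and $X(\tau_u)=b$, so
\[
\int g\,dm=\int_0^1EV_{\tau_u}\,du=b.
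\]
Therefore $g=b$ $m$-a.e.

On the other hand, $g$ is Borel, so for some $b\in\{0,1\}$ the set
$\{g\ne b\}$ is comeagre in some cylinder $Z$. It contains
$\bigcap_kG_k$, where $\{G_k\}$ is a decreasing sequence of dense
open subsets of $Z$. We divide the coordinates not fixed by $Z$ into
consecutive finite blocks $B_1,B_2,\dots$ and choose $x^0$ so that
every $x\in Z$ equal to $x^0$ on $B_k$ belongs to $G_k$. This can be
done inductively, since there are only finitely many patterns before
$B_k$. Let $m$ be the law of the random point of $Z$ which,
independently for each $k$, equals $x^0$ on $B_k$ with probability
$1/k$ and equals $b$ on $B_k$ otherwise. Then $x_n\to b$ in
probability, while $g\ne b$ $m$-a.e. by the Borel--Cantelli lemma.
This contradiction shows that no such $V$ exists.
\end{example}

\begin{remark}
The assumption that $X$ is defined at all stopping times enters in
Step 2 of the proof of Proposition \ref{prop3.5}, where we have no
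control over the limit mixture $\mu$. For this reason the proof does
not cover systems indexed by predictable times only, unless all
stopping times are predictable.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BC}
J.R. Baxter, R.V. Chacon, Compactness of stopping times, Z. Wahrsch.
Verw. Gebiete 40 (1977) 169--181.

\bibitem{BPT}
B. Bouchard, D. Possama\"{\i}, X. Tan, A general Doob--Meyer--Mertens
decomposition for $g$-supermartingale systems, Electron. J. Probab.
21 (2016), no. 36.

\bibitem{Ch}
G. Choquet, Remarques \`a propos de la d\'emonstration de l'unicit\'e
de P.A. Meyer, S\'eminaire Brelot--Choquet--Deny 6 (1962), exp. 8.

\bibitem{DL1}
C. Dellacherie, E. Lenglart, Sur des probl\`emes de r\'egularisation,
de recollement et d'interpolation en th\'eorie des martingales,
S\'eminaire de Probabilit\'es XV, Lecture Notes in Math. 850 (1981)
328--346.

\bibitem{DL2}
C. Dellacherie, E. Lenglart, Sur des probl\`emes de r\'egularisation,
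de recollement et d'interpolation en th\'eorie des processus,
S\'eminaire de Probabilit\'es XVI, Lecture Notes in Math. 920 (1982)
298--313.

\bibitem{DM}
C. Dellacherie, P.-A. Meyer, Probabilities and Potential, Vols. A and
B, North-Holland, Amsterdam, 1978, 1982.

\bibitem{DESZ}
R. Dumitrescu, R. Elie, W. Sabbagh, C. Zhou, A new Mertens
decomposition of $\mathcal{Y}^{g,\xi}$-submartingale systems.
Application to BSDEs with weak constraints at stopping times,
arXiv:1708.05957.

\bibitem{EK}
N. El Karoui, Les aspects probabilistes du contr\^ole stochastique,
Lecture Notes in Math. 876 (1981) 73--238.

\bibitem{GIOQ}
M. Grigorova, P. Imkeller, Y. Ouknine, M.-C. Quenez, Optimal stopping
with $f$-expectations: the irregular case, Stochastic Process. Appl.
130 (2020) 1258--1288.

\bibitem{Ke}
A.S. Kechris, Classical Descriptive Set Theory, Springer, New York,
1995.

\bibitem{KRS}
T. Klimsiak, M. Rzymowski, L. S\l omi\'nski, Reflected BSDEs with
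regulated trajectories, Stochastic Process. Appl. 129 (2019)
1153--1184.

\bibitem{KQ}
M. Kobylanski, M.-C. Quenez, Optimal stopping time problem in a
general framework, Electron. J. Probab. 17 (2012), no. 72.

\bibitem{KQR}
M. Kobylanski, M.-C. Quenez, E. Rouy-Mironescu, Optimal multiple
stopping time problem, Ann. Appl. Probab. 21 (2011) 1365--1399.

\bibitem{Me1}
P.-A. Meyer, Convergence faible de processus, d'apr\`es Mokobodzki,
S\'eminaire de Probabilit\'es XI, Lecture Notes in Math. 581 (1977)
109--119.

\bibitem{Me2}
P.-A. Meyer, Convergence faible et compacit\'e des temps d'arr\^et,
d'apr\`es Baxter et Chacon, S\'eminaire de Probabilit\'es XII,
Lecture Notes in Math. 649 (1978) 411--423.

\bibitem{Ta1}
M. Talagrand, Separation of orthogonal sets of measures (results of
G. Mokobodzki), Abstracta, 9th Winter School on Abstract Analysis,
Praha, 1981, 173--175.

\bibitem{Ta2}
M. Talagrand, A new type of affine Borel function, Math. Scand. 54
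(1984) 183--188.

\end{thebibliography}

\end{document}
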